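# Collapse of the Almeida-Thouless line at the marginal exponent of the long-range Ising spin-glass chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Ising spin glass with couplings of size $r^{-\sigma}$ is studied analytically in a Gaussian random field. Replica symmetry breaking in a field was recently established at low temperature for every $1/2<\sigma<1$. We prove that this range is optimal. At $\sigma=1$ the variance of the overlap decays as a power of the system size at every positive temperature and in every nonzero field, so there is no Almeida-Thouless line. The same decay holds in an explicit interval of exponents below $1$, which depends on the temperature and the field. Consequently the Almeida-Thouless temperature tends to zero as $\sigma\to1$, at least as fast as $[\ln(1/(1-\sigma))]^{-1/8}$.

## I. Introduction

Whether a spin glass with spatial structure has an Almeida-Thouless (AT) line [1] has been debated for decades. Katzgraber and Young [2] examined the question in the power-law chain of Kotliar, Anderson, and Stein [3], where the exponent $\sigma$ plays the role of the dimension. Their simulations showed a transition in a field at $\sigma=0.55$ and none at $\sigma=0.75$ or $0.85$. They concluded that the line disappears as $\sigma$ increases, probably at $\sigma=2/3$. Later simulations of diluted chains disagreed with one another [4,5]. A renormalization-group analysis near $\sigma=1$ favored the absence of a line above $2/3$ [6].

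Rigorous work has since changed the picture. Franz [7] proved that the overlap fluctuates at low temperature in a field for $\sigma$ up to and slightly beyond $2/3$. Franz, Parisi, and Ricci-Tersenghi [8] extended this to all $1/2<\sigma<1$. In the other direction, both papers prove that the overlap concentrates under a mean-field condition, which holds at high temperature or in a strong field and does not improve as $\sigma\to1$. For $\sigma>1$ the couplings across a cut have finite total variance, and the absence of a transition is classical [9].

These results leave two questions open. Is there an AT line at $\sigma=1$, where the variance across a cut diverges logarithmically? And does the line shrink as $\sigma$ approaches $1$, as the data of Ref. [2] suggest? A logarithmic divergence is compatible with order, as the inverse-square ferromagnet shows [10].

We answer both questions. There is no AT line at $\sigma=1$. Moreover, for any given temperature and nonzero field, replica symmetry is restored at some $\sigma$ strictly below $1$. The proof first uses shifts of the random fields to show that the overlap fluctuations are small. It then shows that small fluctuations must decay as a power of the length.

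Section II introduces the model, the observables, and the tools. Section III states and proves the results, and Sec. IV discusses them.

## II. Model, Observables, and Analytical Tools

Spins $S_i=\pm1$ on a ring of $L\ge4$ sites have the Hamiltonian

$$\mathcal H=-\sum_{i<j}J_{ij}S_iS_j-\sum_i h_iS_i. \tag{1}$$

The couplings and fields are independent centered Gaussians. The fields have variance $H^2>0$. The coupling $J_{ij}$ has variance $f(r)$, where $r\le M=\lfloor L/2\rfloor$ is the distance along the ring. With $\epsilon=\max(1-\sigma,0)$, we assume only that

$$f\text{ is nonincreasing and convex on }\{1,\dots,M\},\qquad f(r)\le 2r^{-2+2\epsilon}. \tag{2}$$

This covers the choice $f(r)=r^{-2\sigma}$ of Ref. [8]. It also covers the model of Ref. [2], where $f(r)\propto[\sin(\pi r/L)]^{-2\sigma}$ and the variances at each site sum to one. There $f(1)\le1/2$, and hence $f(r)\le(\pi^2/8)r^{-2+2\epsilon}$.

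We write $\beta=1/T$, and $\nu$ for the joint average over the disorder and over independent replicas $S^1,S^2,\dots$. Put $q_i=S_i^1S_i^2$ and $u_i=q_i-\nu(q_i)$. Note that $0\le\nu(q_i)\le1$ and $|u_i|\le2$. For a set of sites $I$, let $q(I)$ and $u(I)$ denote sums over $I$, and let $\bar q_I$ and $\bar u_I$ denote averages. The overlap $q$ is the average of $q_i$ over the ring. Superscripts such as $q^{13}$ indicate other pairs of replicas. Norms $\|\cdot\|_p$ refer to $\nu$.

As in Refs. [7,8], replica symmetry breaking means that $V_L=\nu(q^2)-\nu(q)^2$ does not tend to zero. This variance controls the connected spin-glass susceptibility of Ref. [2]:

$$\frac{\chi_{\rm SG}}{L}=\frac14\,\nu\big[(q^{12}-q^{14}-q^{23}+q^{34})^2\big]\le4V_L. \tag{3}$$

We define $T_{\rm AT}(H,\sigma)$ as the supremum of the temperatures at which $\limsup_L V_L>0$, or zero if there are none. No monotonicity in $T$ or $H$ is assumed. Table I summarizes the behavior in a field.

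**Table I.** Behavior for $H>0$. The function $\delta$ is defined in Eq. (10).

| Exponent | Behavior | Reference |
|---|---|---|
| $1/2<\sigma<1$ | replica symmetry breaking at low $T$, for $f(r)=r^{-2\sigma}$ | [8] |
| $1-\delta(T,H)\le\sigma<1$ | overlap concentrates at $(T,H)$ | this work |
| $\sigma=1$ | overlap concentrates at every $T>0$ | this work |
| $\sigma>1$ | no transition | [9] |

Throughout, $c$ and $C$ are positive absolute constants whose values may change. We assume $\epsilon\le1/4$ and set

$$\kappa=36\beta^2,\qquad b=1+\kappa,\qquad s_0=\beta^2H^2 .$$

**Decomposition into arcs.** An arc is a set of consecutive sites, possibly the whole ring. Following Ref. [7], we write the model as a sum of mean-field models on arcs. Summing second differences gives

$$f(r)=f(M)+\sum_{m=2}^M a_m(m-r)_+,$$

where $a_m=f(m-1)-2f(m)+f(m+1)$ for $m<M$ and $a_M=f(M-1)-f(M)$. All $a_m$ are nonnegative.

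Give each arc $A$ with $2\le|A|\le M$ the weight $\bar w_A=\beta^2a_{|A|}$. Give the whole ring the weight $\beta^2f(M)$, and all other arcs weight zero. Two sites at distance $r$ share $(m-r)_+$ arcs of length $m\le M$, so $\beta J_{ij}$ has variance $\sum_{A\ni i,j}\bar w_A$.

For $2\le\ell\le M$ we have $f(M)+\sum_{m\ge\ell}ma_m\le2f(\lfloor\ell/2\rfloor)$. For $\ell>M$ only the whole ring has weight. Therefore, for every site $i$ and every $\ell\ge2$,

$$\sum_{A\ni i,\ |A|\ge\ell}\bar w_A\le\kappa\,\ell^{-2+2\epsilon}. \tag{4}$$

**A family of systems.** Consider Gibbs weights $\exp(\sum_e g_eS_e)$, where $e$ runs over sites and pairs, $S_{ij}=S_iS_j$, and the $g_e$ are independent centered Gaussians of variance $s_e$. For $0\le\lambda\le1$, let $\mathcal C(\lambda)$ be the compact family specified by

$$s_{ij}=\sum_{A\ni i,j}w_A,\quad 0\le w_A\le\lambda\bar w_A,\quad s_i\ge s_0,\quad s_i+\sum_{A\ni i}w_A|A|\le s_0+\sum_{A\ni i}\bar w_A|A|. \tag{5}$$

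The physical system belongs to $\mathcal C(1)$. By Eq. (4), every system in $\mathcal C(1)$ has total variance at most $s_0+C\kappa$ at each site.

For a set $V$, let $s(\partial V)=\sum_{i\in V,\,j\notin V}s_{ij}$. If $V$ consists of one or two arcs of length at most $\ell$, with $\ell\ge2$, then at most $4\min(r,\ell)$ pairs at distance $r$ cross its boundary. Hence

$$s(\partial V)\le C\kappa\,\ell^{2\epsilon}\ln\ell. \tag{6}$$

**Quoted results.** We use three standard facts.

(i) *Gaussian interpolation* [11]. Let the variances depend on a parameter $t$, and put $\Gamma^{ab}=\sum_e\dot s_eS_e^aS_e^b$. For any function $G$ of two replicas,

$$\frac{d}{dt}\nu(G)=\nu\big[G\,(\Gamma^{12}-2\Gamma^{13}-2\Gamma^{23}+3\Gamma^{34})\big]. \tag{7}$$

Adding the same constant to every $\Gamma^{ab}$ does not change the right side.

(ii) *Log-concave concentration* [12]. If $K$ has density $e^{-U}$ with $\nabla^2U\ge{\rm diag}(1/s_e)$, and $|\partial_eF|\le2$ for all $e$, then for $z>0$

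$$\mathbb P(F>\mathbb EF+z)\le\exp\Big(-\frac{z^2}{8\sum_es_e}\Big). \tag{8}$$

(iii) *M. Riesz's inequality* for the discrete Hilbert transform, whose norm is $\pi\cot(\pi/2p)\le 2p$ for $p\ge2$ [13]:

$$\sum_x\Big|\sum_{y\ne x}\frac{X_y}{y-x}\Big|^p\le(2p)^p\sum_y|X_y|^p. \tag{9}$$

## III. Results

### A. Absence of a transition near $\sigma=1$

**Theorem.** *There is an absolute constant $C$ with the following property. For $T,H>0$ let*

$$\delta(T,H)=e^{-C(1+T^{-8})}\,(2+|\ln H|)^{-C}. \tag{10}$$

*If Eq. (2) holds and $\sigma\ge1-\delta(T,H)$, then for every $L$*

$$V_L\le CL^{-\delta},\qquad \chi_{\rm SG}\le CL^{1-\delta}.$$

**Corollary.** *For $\sigma\ge1$, $T_{\rm AT}(H,\sigma)=0$ for all $H>0$. For $\sigma<1$ sufficiently close to $1$,*

$$T_{\rm AT}(H,\sigma)\le C\Big[\ln\frac1{1-\sigma}\Big]^{-1/8}\qquad\text{whenever }|\ln H|\le(1-\sigma)^{-c}.$$

The corollary follows by solving $\epsilon\le\delta(T,H)$ for $T$.

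For $f(r)=r^{-2\sigma}$, Theorem 1 of Ref. [8] states that for each $1/2<\sigma<1$ and each $H$, one has $V_L\ge aT$ with some $a>0$, for all small $T$ and large $L$. For this model and $\sigma>1/2$ we therefore obtain the complete answer:

$$T_{\rm AT}(H,\sigma)>0\quad\text{if and only if}\quad\sigma<1 .$$

The two halves of the proof are linked by the following property.

> **Property $P(\eta,\ell_0)$.** For every system in $\mathcal C(1)$ and every arc $I$ with $|I|\ge\ell_0$, there is $z_I\in[-1,1]$ such that $\nu(|\bar q_I-z_I|>\eta)\le e^{-\sqrt{|I|}}$.

Sections III B and III C establish this property with $\eta$ small. Section III D shows that it implies power-law decay.

### B. Shifting the fields

Consider any Gaussian system of the above form with $s_i\ge s_0$, omitting pairs of zero variance. Put $K_e=g_eS^1_e$ and $q_{ij}=q_iq_j$. Given $K$, the vector $(q_i)$ has law

$$\mu_K(q)=\frac{e^{\sum_eK_eq_e}}{Z(K)},$$

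where $Z(K)$ is the normalization. For fixed $S^1$ the map $g\mapsto K$ preserves the Gaussian law, and $S^1$ has Gibbs probability $e^{\sum_eK_e}/Z(K)$. Under $\nu$, the density of $K$ is therefore

$$\Pi(K)\propto\exp\Big[-\sum_e\frac{K_e^2}{2s_e}+\sum_eK_e-\ln Z(K)\Big]. \tag{11}$$

Since $\ln Z$ is convex, $\Pi$ satisfies the hypothesis of Eq. (8). The log-concavity of the disorder conditioned on replicas is also used in Refs. [7,8,14].

Write $\mathbb E$ for the average over $\Pi$. For a vector $t=(t_i)$ indexed by sites, define a generating function of Franz-Parisi type [15],

$$\Lambda(t)=\mathbb E\ln\mu_K(e^{t\cdot u})=\mathbb E\ln\frac{Z(K+t)}{Z(K)}-\sum_it_i\,\nu(q_i).$$

It is convex and vanishes at $t=0$. By Jensen's inequality it is nonnegative.

**Lemma 1.** *(a) If $t$ is supported in $V$ and $t'$ outside $V$, then*

$$|\Lambda(t+t')-\Lambda(t)-\Lambda(t')|\le12\,s(\partial V).$$

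*(b) For every $t$,*

$$\Lambda(t)\le2|t|_1\Big(\|t\cdot u\|_2+\frac{|t|_2}{\sqrt{s_0}}\Big),$$

*where $|t|_1$ and $|t|_2$ are the $\ell^1$ and $\ell^2$ norms.*

*Proof.* (a) Let $K^\theta$ be obtained by multiplying the components of $K$ that cross $\partial V$ by $\theta\in[0,1]$. Put $\Psi_\theta(t)=\mathbb E\ln Z(K^\theta+t)$, keeping the density $\Pi$ fixed. Integration by parts in Eq. (11) gives

$$\mathbb E[K_e\phi]=s_e\,\mathbb E\big[\partial_e\phi+\phi\,(1-\mu_K(q_e))\big].$$

For $\phi=\mu_{K^\theta+t}(q_e)$ we have $|\phi|\le1$ and $|\partial_e\phi|\le1$. Summing over the crossing pairs gives $|\partial_\theta\Psi_\theta(t)|\le3s(\partial V)$.

The combination $\Psi_\theta(t+t')-\Psi_\theta(t)-\Psi_\theta(t')+\Psi_\theta(0)$ vanishes at $\theta=0$, because $Z$ then factorizes. At $\theta=1$ it equals $\Lambda(t+t')-\Lambda(t)-\Lambda(t')$. This proves (a).

(b) Let $\phi(K)=\mu_K(t\cdot u)$, so that $\mathbb E\phi=0$ and $|\phi|\le2|t|_1$. Convexity gives $\Lambda(t)\le\mathbb E\phi(K+t)$. Hence

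$$\Lambda(t)\le2|t|_1\int|\Pi(K-t)-\Pi(K)|\,dK\le2|t|_1\,\mathbb E|t\cdot\nabla\ln\Pi|.$$

Another integration by parts gives

$$\mathbb E(t\cdot\nabla\ln\Pi)^2=-\mathbb E(t\cdot\nabla)^2\ln\Pi=\sum_i\frac{t_i^2}{s_i}+\mathbb E\,{\rm Var}_{\mu_K}(t\cdot q)\le\frac{|t|_2^2}{s_0}+\|t\cdot u\|_2^2 .$$

The Cauchy-Schwarz inequality completes the proof. ∎

### C. The fluctuations are small

We apply Lemma 1 to shifts with a $1/y$ profile and opposite signs on the two sides of a point. Such a shift has little effect when the overlap varies slowly in space. Each of its halves, however, has logarithmically large total weight, which can outweigh the logarithmic variance across a cut. The use of field shifts against order goes back to Refs. [16].

Let $N_j=2^{2^j}$, so that $N_j=N_{j-1}^2$.

**Proposition 1.** *Let $k$ be an even integer larger than an absolute constant. Suppose that*

$$N_{k/2}\ge k\,(b+s_0+1/s_0),\qquad\epsilon\le2^{-k}.$$

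*Then $P(\eta,\ell_0)$ holds with $\eta=C_1b^{1/2}k^{-1/4}$ and $\ell_0=N_k^{12}$, where $C_1\ge1$ is absolute.*

*Proof.* Fix a system in $\mathcal C(1)$ and an arc $I$ with $|I|\ge\ell_0$. First remove all couplings between $I$ and its complement. Until the last step, $\nu$, $u$, and $\Lambda$ refer to the isolated system on $I$.

*Choice of scale.* Let $I_0\subset I$ be an arc whose length is a multiple of $N_k$ and which omits fewer than $N_k$ sites. For $j\le k$, tile $I_0$ by blocks of length $N_j$. Let $v_j\in[0,1]$ be the average of $\nu(\bar u_B^2)$ over these blocks $B$.

The tilings are nested. Thus $v_{j-1}-v_j$ is the average of $\nu[(\bar u_{B'}-\bar u_B)^2]$ over blocks $B'$ of length $N_{j-1}$, where $B$ is the block of length $N_j$ containing $B'$. These differences are nonnegative and sum to at most one. We can therefore fix $j\in(k/2,k]$ with

$$v_{j-1}-v_j\le2/k. \tag{12}$$

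Put $N=N_{j-1}$. Each block $B$ of length $N^2$ consists of $N$ sub-blocks $B_y$ of length $N$. We label them cyclically, by $y\in\mathbb Z_N$.

*The shifts.* For $a=\pm b^{1/2}k^{1/4}$ and $x\in\mathbb Z_N$, define

$$t_x^\pm=\frac aN\sum_{1\le y<N/2}\frac1y\,\mathbf 1_{B_{x\pm y}},\qquad t_x=t_x^+-t_x^-,\qquad h=\sum_{1\le y<N/2}\frac1y .$$

Then $h\ge\max(1,c\ln N)$ and $|t_x|_1=2|a|h$. Also $|t_x|_2^2\le4a^2/N\le4a^2s_0/k$.

As a function of $x$, the quantity $t_x\cdot u$ is a cyclic convolution of the sequence $\bar u_{B_y}$. Its Fourier multiplier at frequency $\omega$ has modulus $2|a|\,|\sum_{1\le y<N/2}\sin(y\omega)/y|$. This vanishes at $\omega=0$. It is at most $C|a|$ everywhere, since the partial sums of $\sum\sin(y\omega)/y$ are uniformly bounded.

By Parseval's identity and Eq. (12), the average of $\|t_x\cdot u\|_2^2$ over $B$ and $x$ is at most $Ca^2/k$. Lemma 1(b) then shows that the average of $\Lambda(t_x)$ is at most $Ca^2h/\sqrt k=Cbh$.

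The support of $t_x^+$ consists of at most two arcs in $B$ and is disjoint from that of $t_x^-$. Since $N_k^{2\epsilon}\le4$, Eq. (6), Lemma 1(a), and $\Lambda(-t_x^-)\ge0$ give

$$\Lambda(t_x^+)\le\Lambda(t_x)+C\kappa h.$$

The average of $t_x^+$ over $x$ is $\tau\mathbf 1_B$, with $\tau=ah/N^2$. By convexity, the average of $\Lambda(\tau\mathbf 1_B)$ over $B$ is at most $Cbh$.

Now add the blocks one at a time, using Lemma 1(a) and $s(\partial B)\le C\kappa h$. For either sign of $\tau$,

$$\Lambda(\tau\mathbf 1_{I_0})\le Cbh\frac{|I|}{N^2}=\eta_0|\tau||I|,\qquad\eta_0=Cb^{1/2}k^{-1/4}, \tag{13}$$

where we take $C\ge1$.

*Tails.* The function $F(K)=\ln\mu_K(e^{\tau u(I_0)})$ satisfies $|\partial_eF|\le2$. Moreover $\sum_es_e\le C(s_0+b)|I|\le CN_k|I|$. Put $z=\eta_0|\tau||I|$, and note that $z\ge|I|/N_k$.

By Eqs. (8) and (13), $F\le2z$ except with probability $\exp(-c|I|/N_k^3)$. When $F\le2z$, Markov's inequality gives $\mu_K(\tau u(I_0)>3z)\le e^{-z}$. The sites of $I\setminus I_0$ contribute at most $\eta_0$ to $|\bar u_I|$. Using both signs of $\tau$ and $|I|\ge N_k^{12}$, we find

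$$\nu(|\bar u_I|>4\eta_0)\le4\exp(-c|I|^{3/4}).$$

*Restoring the couplings.* Turn the removed variances back on linearly. By Eq. (7), the logarithm of the probability of any two-replica event changes by at most $8s(\partial I)$. By Eq. (6) this is at most $C|I|^{1/3}\ln|I|$, since $\kappa\le|I|^{1/12}$ and $\epsilon\le1/8$.

For large $k$, the probability in the original system is therefore at most $e^{-\sqrt{|I|}}$. Here $z_I$ is the mean of $\bar q_I$ in the isolated system, and $\eta=4\eta_0$. ∎

### D. Small fluctuations decay as a power

**Proposition 2.** *There are absolute constants $c_2,C_2>0$ with the following property. Suppose that $P(\eta,\ell_0)$ holds, with $0<\eta\le2$ and*

$$\kappa\eta^2\le c_2,\qquad\ell_0\ge C_2(b/\eta)^8,\qquad\epsilon\le\frac{c_2}{b\ln\ell_0}.$$

*Then $V_L\le CL^{-c_2/(b\ln\ell_0)}$ for all $L$.*

The condition $\kappa\eta^2\le c_2$ is the analog of Thouless's criterion for the inverse-square ferromagnet [17], with the amplitude of the overlap fluctuations in place of the magnetization. We prove the proposition by a continuity argument in $\lambda$, of the kind familiar from the lace expansion [18].

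*Parameters.* Let $n\ge2$ be an absolute integer, to be fixed at the end. Set

$$p_0=C_0\,n\,b\ln\ell_0,\qquad N=\lceil e^{n^2p_0}\rceil,\qquad\gamma=1/\ln N,$$

where $C_0$ is a large absolute constant. The constants $C_2$ and $c_2$ are chosen after $n$ and $C_0$. The constants denoted by $C$ in the estimates below do not depend on $n$ until it is fixed. For large $C_2$ and small $c_2$,

$$\sqrt{\ell_0}\ge2p_0/\eta^3,\qquad\epsilon\le\frac{c_2}{b\ln\ell_0}\le\frac\gamma2,\qquad\ell_0^{2\epsilon}\le\ell_0^\gamma\le e. \tag{14}$$

If $L<\ell_0$, the conclusion follows from $V_L\le1$. We therefore assume $L\ge\ell_0$.

For a function $X$ of two replicas, define

$$D_p(X)=\|X-\nu(X)\|_p,\qquad D(X)=\sup_{p\ge p_0}\sqrt{p_0/p}\;D_p(X).$$

Let $\varphi(\ell)=12\eta(\ell/\ell_0)^{-\gamma}$. Define $\mathcal M(\lambda)$ as the supremum of $D(\bar q_I)/\varphi(|I|)$ over all systems in $\mathcal C(\lambda)$ and all arcs with $|I|\ge\ell_0$.

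The function $\mathcal M$ is continuous. Indeed, each $D(\bar q_I)$ is continuous on the compact set $\mathcal C(1)$, because the terms with large $p$ are uniformly small. The sets $\mathcal C(\lambda)$ increase with $\lambda$, and rescaling the weights by $\lambda/\lambda'$ maps $\mathcal C(\lambda')$ into $\mathcal C(\lambda)$ for $\lambda<\lambda'$.

At $\lambda=0$ the $q_i$ are independent. Hoeffding's inequality gives $D(\bar q_I)\le C\sqrt{p_0/|I|}$, which is at most $\varphi(|I|)$ by Eq. (14) when $C_0$ is large. Thus $\mathcal M(0)\le1$. We will prove that

$$\mathcal M(\lambda)\le2\quad\Longrightarrow\quad\mathcal M(\lambda)\le1. \tag{15}$$

The main tool is that a few cuts hardly change the fluctuations. We replace the removed couplings by random fields, as in Guerra's interpolation [19].

**Lemma 2.** *Assume $\mathcal M(\lambda)\le2$. Take a system in $\mathcal C(\lambda)$ and at most $n+1$ links $(x,x+1)$ of the ring. There is a system in $\mathcal C(\lambda)$, denoted by a prime, in which the arcs between these links are independent. For every function $X$ of two replicas and every $p\ge p_0$, it satisfies*

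$$D'_p(X)\le33\,D_{2p}(X),\qquad D_p(X)\le33\,D'_{2p}(X).$$

*Proof.* Let $\mathcal D$ be the set of arcs that contain both ends of a chosen link. For $0\le t\le1$, replace $w_A$ by $(1-t)w_A$ for $A\in\mathcal D$. At the same time, let the field variances solve

$$\dot s_i=\sum_{A\in\mathcal D,\ A\ni i}w_A\,\nu_t(q(A)).$$

The right side is Lipschitz in the variances by Eq. (7), so a solution exists. Since $0\le\nu_t(q(A))\le|A|$, the path stays in $\mathcal C(\lambda)$. At $t=1$ no coupling connects different arcs between the chosen links, so these arcs are independent.

Along the path, Eq. (7) holds with $\Gamma=-Q/2+\text{const}$, where

$$Q=\sum_{A\in\mathcal D}w_A\,u(A)^2$$

and $u$ is centered with respect to $\nu_t$. Split $Q=Q_<+Q_>$ according to whether $|A|<\ell_0$ or $|A|\ge\ell_0$.

Sum Eq. (4) over dyadic lengths and use Eq. (14). For large $C_0$ this gives, for every configuration,

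$$Q_<\le Cn\kappa\ln\ell_0\le p_0/16.$$

For $r\ge p_0$ and $|A|\ge\ell_0$, the assumption $\mathcal M(\lambda)\le2$ gives $\|u(A)^2\|_r\le8|A|^2\varphi(|A|)^2\,r/p_0$. Summing again over dyadic lengths, we obtain

$$\|Q_>\|_r\le Cn\kappa\eta^2\,\frac r{p_0}\,\ell_0^{2\epsilon}\sum_{j\ge0}2^{-2j(\gamma-\epsilon)}\le Cn^3\kappa\eta^2\,r\le\frac r{50}.$$

Here we used $1/\gamma\le2n^2p_0$ and took $c_2$ small.

Let $E$ be a nonempty event for two replicas. Write $\nu_t(E)=e^{-y}$ and put $r=y+p_0$. For any pair of replicas $a,b$, Hölder's inequality gives

$$\nu_t(\mathbf 1_EQ^{ab})\le\nu_t(E)\Big(\frac{p_0}{16}+e^{y/r}\frac r{50}\Big)\le\frac r8\,\nu_t(E).$$

Equation (7) now yields $|\dot y|\le(y+p_0)/2$. Thus $y+p_0$ changes along the path by a factor of at most $e^{1/2}<5/3$. Consequently

$$\nu'(E)\le e^{p_0}\,\nu(E)^{3/5},$$

and the same holds with $\nu$ and $\nu'$ exchanged.

Put $d=D_{2p}(X)$. Markov's inequality gives $\nu(|X-\nu(X)|>zd)\le z^{-2p}$. Hence

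$$\nu'\big(|X-\nu(X)|^p\big)\le d^p\Big(1+e^{p_0}\int_1^\infty pz^{p-1}z^{-6p/5}\,dz\Big)\le6e^{p_0}d^p .$$

Recentering costs at most a factor of two, so $D'_p(X)\le12e\,d\le33d$. The other inequality follows in the same way. ∎

*Proof of Proposition 2.* To prove Eq. (15), assume $\mathcal M(\lambda)\le2$. Fix a system in $\mathcal C(\lambda)$ and an arc $I$ of length $\ell\ge\ell_0$. We must show that $D(\bar q_I)\le\varphi(\ell)$.

*Step 1: short arcs.* Property $P(\eta,\ell_0)$ gives $D_p(\bar q_I)\le2\eta+4e^{-\sqrt\ell/p}$. By Eq. (14) this is at most $4\eta$ when $p\le p_0/\eta^2$. For larger $p$ we use $D_p\le2\le2\eta\sqrt{p/p_0}$.

Hence $D(\bar q_I)\le4\eta$, which is at most $\varphi(\ell)$ when $\ell\le N\ell_0$. From now on let $\ell>N\ell_0$.

*Step 2: moments $p_0\le p\le np_0$.* Divide $I$ into consecutive arcs $I_1,\dots,I_N$ whose lengths differ by at most one. They have length at least $\ell_0$, and $\varphi(|I_y|)\le(2N)^\gamma\varphi(\ell)\le C\varphi(\ell)$.

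Let $h_m=\sum_{j=1}^m1/j$, with $h_0=0$, and define

$$X_y=\frac{u(I_y)}{\ell\,(h_{y-1}+h_{N-y})},\qquad Y_x^+=\sum_{y>x}\frac{X_y}{y-x},\qquad Y_x^-=\sum_{y<x}\frac{X_y}{x-y}$$

for $1\le x,y\le N$. The normalization is chosen so that

$$\sum_{x=1}^N(Y_x^++Y_x^-)=\bar u_I. \tag{16}$$

Since $h_{y-1}+h_{N-y}\ge\ln N$, the assumption $\mathcal M(\lambda)\le2$ gives

$$\|X_y\|_{4p}\le\frac{C\gamma}{N}\,\varphi(\ell)\sqrt{p/p_0}. \tag{17}$$

For $x<N$, apply Lemma 2 at the two ends of $I_{x+1}\cup\dots\cup I_N$. In the cut system $Y_x^+$ and $Y_x^-$ are independent. Jensen's inequality therefore gives $D'_{2p}(Y_x^\pm)\le D'_{2p}(Y_x^+-Y_x^-)$. Using Lemma 2 in both directions, we obtain in the original system

$$\|Y_x^\pm\|_p\le33^2\,\|Y_x^+-Y_x^-\|_{4p}.$$

For $x=N$ this bound is trivial, because $Y_N^+=0$.

The difference $Y_x^+-Y_x^-$ is the discrete Hilbert transform of $(X_y)$. Apply Eq. (9) with exponent $4p$ to each configuration and average. With Eq. (16) and Hölder's inequality,

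$$D_p(\bar q_I)\le CN^{1-1/(4p)}\Big(\sum_x\|Y_x^+-Y_x^-\|_{4p}^{4p}\Big)^{1/(4p)}\le CNp\,\max_y\|X_y\|_{4p}.$$

Now use Eq. (17) and $p\gamma\le1/n$. The result is

$$D_p(\bar q_I)\le\frac Cn\,\varphi(\ell)\sqrt{p/p_0}. \tag{18}$$

*Step 3: moments $p\ge np_0$.* Divide $I$ instead into $n$ consecutive arcs $I_1,\dots,I_n$ whose lengths differ by at most one. Apply Lemma 2 at their ends. In the cut system the variables

$$X_j=\frac{q(I_j)-\nu'(q(I_j))}{\ell}$$

are independent. This system belongs to $\mathcal C(\lambda)$, so for all $r\ge1$

$$\|X_j\|'_r\le\alpha\sqrt{r+p_0},\qquad\alpha=\frac{C\varphi(\ell)}{n\sqrt{p_0}} .$$

Markov's inequality gives $\nu'\big(X_j^2>e^2\alpha^2(r+p_0)\big)\le e^{-r}$ for $r\ge1$. Thus $X_j^2$ is stochastically dominated by $e^2\alpha^2(p_0+1+\xi_j)$, where the $\xi_j$ are independent standard exponential variables.

The sum $\sum_j\xi_j$ has $L^p$ norm at most $n+p$. Since $(\sum_jX_j)^2\le n\sum_jX_j^2$, we obtain

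$$D'_{2p}(\bar q_I)^2\le e^2n\alpha^2(np_0+2n+p)\le Cn\alpha^2p .$$

Lemma 2 transfers this bound to the original system:

$$D_p(\bar q_I)\le\frac C{\sqrt n}\,\varphi(\ell)\sqrt{p/p_0}. \tag{19}$$

*Conclusion.* The constants in Eqs. (18) and (19) do not depend on $n$. Fix $n$ so large that both prefactors are at most one. This proves Eq. (15).

Since $\mathcal M$ is continuous and $\mathcal M(0)\le1$, it follows that $\mathcal M(1)\le1$. Taking $I$ to be the whole ring in the physical system gives

$$V_L\le D_{p_0}(q)^2\le\varphi(L)^2\le CL^{-2\gamma}.$$

The proposition follows from Eq. (14). ∎

### E. Proof of the theorem

Suppose first that $\kappa\le c_2/4$. Property $P(2,\ell_0)$ is trivially true with $z_I=0$. Proposition 2 then applies with an absolute $\ell_0$, provided that $\epsilon$ is smaller than an absolute constant.

Otherwise $\beta\ge c$. Let $k$ be the smallest even integer with

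$$k\ge C_3\big[b^4+\ln(2+|\ln H|)\big],$$

where $C_3$ is a large absolute constant. Since $\ln N_{k/2}=2^{k/2}\ln2$ and $s_0=\beta^2H^2$, the first hypothesis of Proposition 1 holds.

For $\epsilon\le2^{-k}$, that proposition gives $P(\eta,\ell_0)$ with $\eta=C_1b^{1/2}k^{-1/4}$ and $\ell_0=N_k^{12}$. For large $C_3$ we have $\eta\le2$ and

$$\kappa\eta^2\le C_1^2b^2/\sqrt k\le c_2,\qquad\ell_0\ge C_2(b/\eta)^8 .$$

Finally,

$$b\ln\ell_0\le12\,b\,2^k\le e^{C(1+\beta^8)}(2+|\ln H|)^C .$$

With a large enough constant in Eq. (10), $\delta$ is therefore at most both $2^{-k}$ and $c_2/(b\ln\ell_0)$. For $\epsilon\le\delta$, Proposition 2 gives $V_L\le CL^{-\delta}$. Equation (3) gives the bound on $\chi_{\rm SG}$. ∎

## IV. Conclusions

We have shown that the long-range Ising spin-glass chain in a Gaussian random field has no AT line at $\sigma=1$. We have also shown that the AT temperature tends to zero as $\sigma$ increases to $1$. Together with Ref. [8], this identifies $\sigma=1$ as the exact threshold for replica symmetry breaking in a field when the variances are $r^{-2\sigma}$.

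The result reconciles the existence theorems with the trend observed by Katzgraber and Young. If one fixes a nonzero field and a lowest temperature, as a simulation does, the transition disappears at some $\sigma<1$, even in infinite volume. This value of $\sigma$ depends on the field and the temperature, so it need not mark a change of universality class.

The estimates have limitations. The constants are too large to decide the cases $\sigma=0.75$ and $0.85$ simulated in Ref. [2], and we do not expect the logarithmic rate to be sharp. We prove that $\chi_{\rm SG}/L$ decays as a power, but not that $\chi_{\rm SG}$ stays bounded. The proof of Proposition 1 needs the Gaussian random field, so it covers neither zero field nor a uniform field. Determining the true rate at which the AT line collapses remains open.
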